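\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\renewcommand\Pr{\mathop{\mathbf{Pr}}}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\Inf}{Inf}
\newcommand{\size}{\mathsf{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{The Shrinkage Exponent of Read-$k$ De Morgan Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a De Morgan formula with $L$ leaves, and fix all but a random $p$-fraction of its variables to random values.
The formula shrinks by a factor of about $p^2$ in general, and by a factor of about $p^{\Gamma}$ if it is read-once, where $\Gamma=1/\log_2(\sqrt5-1)=3.27\ldots$.
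Paterson and Zwick conjectured that $\Gamma$ is also the exponent for monotone formulas.

We show that the read-once exponent survives repeated variables, with or without monotonicity.
For every $\epsilon>0$, a formula that reads each variable at most $k$ times shrinks to expected size $\mathrm{poly}(k)\,(p^{\Gamma-\epsilon}L+1)$.
Its Fourier spectrum decays exponentially beyond degree $\mathrm{poly}(k)\,L^{1/\Gamma+\epsilon}$.
Together with a matching construction, this shows that read-$k$ formulas have shrinkage exponent $\Gamma$ if and only if $k=L^{o(1)}$.
In particular, the Paterson--Zwick conjecture holds for $k=L^{o(1)}$.
We do not prove it for larger $k$.
\end{abstract}

\section{Introduction}
Consider a Boolean function $f:\{0,1\}^n\to\{0,1\}$.
A \emph{De Morgan formula} (or simply a \emph{formula}) is a binary tree whose internal nodes are $\wedge$ and $\vee$ gates and whose leaves are literals.
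Its \emph{size} is the number of leaves, and the two constants count as formulas of size $0$.
Let $\size(f)$ be the least size of a formula for $f$.

A \emph{$p$-random restriction} $\rho\sim\cR_p$ leaves each variable free with probability $p$ and otherwise gives it a uniformly random value, independently of the other variables.
We write $f|_\rho$ for the restricted function.
The \emph{shrinkage exponent} of a class of formulas is the largest $\alpha$ such that
\[
\E[\size(f|_\rho)]\le L^{o(1)}\,(p^{\alpha}L+1)
\]
for all $p$ and all $f$ computed by a formula of size at most $L$ in the class.
Shrinkage is the basis of the cubic lower bounds on formula size~\cite{And87,Has98,Tal14}.
It also governs Fourier concentration~\cite{IK17,Tal14} and yields pseudorandom generators~\cite{IMZ19}.
Throughout the paper,
\[
\gamma=\log_2(\sqrt5-1)=0.305\ldots,\qquad \Gamma=1/\gamma=3.27\ldots.
\]

\subsection{Previous works on shrinkage}
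For \emph{general formulas}, Subbotovskaya~\cite{Sub61} proved that the exponent is at least $1.5$.
Impagliazzo and Nisan~\cite{IN93} raised this to $1.55$, and Paterson and Zwick~\cite{PZ93} to $1.63$.
H{\aa}stad~\cite{Has98} obtained the exponent $2$, and Tal~\cite{Tal14} removed the logarithmic factors from his bound.
The parity function shows that $2$ is optimal.

For \emph{read-once formulas}, Paterson and Zwick~\cite{PZ93} adapted Valiant's amplification tree~\cite{Val84} to show that the exponent is at most $\Gamma$.
H{\aa}stad, Razborov, and Yao~\cite{HRY95} proved that it equals $\Gamma$.
Dubiner and Zwick~\cite{DZ94} then determined the worst-case shrinkage up to a constant factor.

For \emph{monotone formulas}, Paterson and Zwick conjectured that the exponent is again $\Gamma$.
The read-once proofs use the independence of the two inputs of every gate, and repeated variables destroy this independence.
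We are not aware of a published exponent better than $2$ even for formulas that read each variable twice.

\subsection{Our model}
We measure the distance from the read-once case by the number of repetitions.

\begin{definition}[Read-$k$ formula]
A formula is \emph{read-$k$} if each variable labels at most $k$ leaves, counting both its positive and its negative literals.
\end{definition}

The parameter $k$ may grow with the size.
There is no condition on the depth or the shape of the tree, or on where the repetitions occur.
Fixing variables keeps a formula read-$k$.

Let $\hat f(S)$, for $S\subseteq[n]$, be the Fourier coefficients of $(-1)^f$ under the uniform distribution.
Let $\Inf_i(f)$ be the probability that flipping $x_i$ changes the value of $f$ at a uniform input, and let $I(f)=\sum_i\Inf_i(f)$ be the \emph{total influence}.

\subsection{Our result}
Our main theorem says that repetitions cost only a polynomial factor in $k$.

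\begin{theorem}[Main theorem]\label{thm:main}
For every $\epsilon\in(0,1/2]$ there is a constant $C$ with the following property.
If $f$ has a read-$k$ formula of size at most $L$, where $k,L\ge1$, then for every $p\in(0,1]$,
\[
\E_{\rho\sim\cR_p}[\size(f|_\rho)]\le Ck^C\,p^{\Gamma-\epsilon}L+8k .
\]
\end{theorem}

We deduce it from a bound on the Fourier spectrum.

\begin{theorem}[Fourier tail]\label{thm:tail}
For every $\epsilon\in(0,1/2]$ there is a constant $C$ with the following property.
Suppose that $f$ has a read-$k$ formula of size at most $L$, where $k,L\ge1$, and let $B=Ck^CL^{\gamma+\epsilon}$.
Then $I(f)\le B$, and for every $t\ge0$,
\[
\sum_{|S|\ge t}\hat f(S)^2\le 2e^{-t/B}.
\]
\end{theorem}

The proof gives $C=2^{O(1/\epsilon)}$.
The next statement combines two classical constructions.
It shows that the exponent $\gamma$ cannot be lowered and that a polynomial factor in $k$ is needed.

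\begin{theorem}[Lower bound]\label{thm:lower}
For all integers $h\ge2$ and $j\ge0$, some function $f$ with a read-$2^j$ formula of size $2h\,2^h4^j$ satisfies $I(f)\ge 2^{\gamma h+j}/4$.
\end{theorem}

These theorems locate the exact range of the read-once exponent.

\begin{corollary}\label{cor:threshold}
Let $k=k(L)\ge1$.
The read-$k(L)$ formulas of size at most $L$ have shrinkage exponent $\Gamma$ if and only if $k(L)=L^{o(1)}$.
\end{corollary}

Thus a counterexample to the Paterson--Zwick conjecture must read some variables polynomially many times.
Our method does not rule out such a counterexample, so it falls short of the full conjecture.

\subsection{Application}
The first application holds for arbitrary formulas.
Khrapchenko's bound~\cite{Khr71} gives $I(f)\le\sqrt{\size(f)}$, with equality for parity on $2^j$ variables.
We show that any excess over $L^{\gamma+\epsilon}$ comes from a small set of variables.

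\begin{corollary}\label{cor:general}
For every $\epsilon\in(0,1/2]$ there are $\delta,C>0$ such that every $f$ with $\size(f)\le L$, where $L\ge1$, has a set $J$ of at most $L^{1-\delta}$ variables with
\[
\sum_{i\notin J}\Inf_i(f)\le CL^{\gamma+\epsilon}.
\]
\end{corollary}

The inequality $\size(f)\ge I(f)^2$ is superlinear only when $I(f)\gg\sqrt n$.
For functions with evenly spread influences, the threshold drops to $n^{\gamma}$.

\begin{corollary}\label{cor:superlinear}
For every $\epsilon\in(0,1/2]$ there is $\delta>0$ such that the following holds for all large $n$.
If all $n$ influences of $f$ are equal and $I(f)\ge n^{\gamma+\epsilon}$, then $\size(f)\ge n^{1+\delta}$.
\end{corollary}

\paragraph*{Amplification.}
Let $A_f(q)$ be the probability that $f=1$ when the inputs are independent and equal to $1$ with probability $q$.
Valiant~\cite{Val84} amplified a gap $\delta$ to a constant with read-once formulas of size about $\delta^{-\Gamma}$.
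Boppana~\cite{Bop89} proved this optimal for monotone read-once formulas, and Dubiner and Zwick~\cite{DZ97} removed the monotonicity assumption.
We show that reusing each sample $\delta^{-o(1)}$ times does not improve the exponent.

\begin{corollary}\label{cor:amplification}
For every $\epsilon\in(0,1/2]$ there is a constant $C$ with the following property.
If $f$ has a read-$k$ formula of size $L$ and $A_f(\frac12+\delta)-A_f(\frac12-\delta)\ge\frac13$ for some $\delta\in(0,\frac14]$, then $L\ge\delta^{-(\Gamma-\epsilon)}/(Ck^C)$.
\end{corollary}

\subsection{Related work}
Linial, Mansour, and Nisan~\cite{LMN93} first derived Fourier concentration from random restrictions.
Impagliazzo and Kabanets~\cite{IK17} derived it from shrinkage, for both general and read-once formulas.
Tal~\cite{Tal14} went in the other direction and derived shrinkage from exponential Fourier tails.
Our deduction of Theorem~\ref{thm:main} from Theorem~\ref{thm:tail} follows his argument.
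Cutting a formula into small pieces is a standard step, used for example in~\cite{IMZ19,Tal14}.

The Fourier spectrum of read-$k$ DNFs was studied by Klivans, Lee, and Wan~\cite{KLW10} and by Lecomte and Tan~\cite{LT21}.
Those results concern formulas of depth two.

\section{Preliminary and technical result}
\subsection{Formal definition}
The \emph{spectral sample} $\cS_f$ is the random subset of $[n]$ with $\Pr[\cS_f=S]=\hat f(S)^2$.
Recall that $I(f)=\E|\cS_f|$.
For $U\subseteq[n]$, define
\[
\tau(f;U)=\inf\bigl\{B>0:\ \E\exp(|\cS_f\cap U|/B)\le2\bigr\},\qquad \tau(f)=\tau(f;[n]).
\]
If $B>0$ and $B\ge\tau(f)$, then the inequalities of Jensen and Markov give
\begin{equation}\label{eq:tau}
I(f)\le B\qquad\text{and}\qquad \Pr[|\cS_f|\ge t]\le2e^{-t/B}.
\end{equation}

For real numbers $L,k\ge0$, let
\[
\Phi(L,k)=\sup\{\tau(f):\ f\text{ has a read-$k$ formula of size at most }L\}.
\]
The function $\Phi$ is nondecreasing in both arguments and depends only on their integer parts.
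It vanishes if $L<1$ or $k<1$.
A formula of size at most $L$ involves at most $L$ variables, so $|\cS_f|\le L$ and
\begin{equation}\label{eq:trivial}
\Phi(L,k)\le L/\ln2\le2L .
\end{equation}

A variable is \emph{relevant} to a function if the function depends on it.

\subsection{Technical background}
We use the read-once theorem as a black box.

\begin{theorem}[Dubiner and Zwick~\cite{DZ94}]\label{thm:DZ}
There is a constant $c_0\ge1$ such that the following holds.
If $g$ has a read-once formula of size at most $m$ and $\rho\sim\cR_p$, then the expected number of variables relevant to $g|_\rho$ is at most $c_0(p^{\Gamma}m+p\,m^{\gamma})$.
\end{theorem}

We also need three properties of the spectral sample.
For an assignment $z$ to the variables outside $U$, let $f|_z$ be the resulting function of the variables in $U$.

\begin{lemma}\label{lem:spectral}
The following hold for every Boolean function $f$.
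\begin{enumerate}[label=(\roman*)]
\item If $U_1,\dots,U_m$ partition $[n]$, then $\tau(f)\le\sum_j\tau(f;U_j)$.
\item For every $U\subseteq[n]$, we have $\tau(f;U)\le\max_z\tau(f|_z)$.
\item If $\rho\sim\cR_p$, then $\cS_{f|_\rho}$ is distributed as the set obtained from $\cS_f$ by keeping each element independently with probability $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), take any $B_j>\tau(f;U_j)$ and let $B=\sum_jB_j$.
By convexity,
\[
\E\exp(|\cS_f|/B)\le\sum_j\frac{B_j}{B}\,\E\exp(|\cS_f\cap U_j|/B_j)\le2 .
\]

For $T\subseteq U$, we have $\widehat{f|_z}(T)=\sum_{R\subseteq[n]\setminus U}\hat f(T\cup R)\chi_R(z)$, where $\chi_R$ is the character of $R$.
Parseval's identity for a uniform $z$ gives
\[
\E_z\bigl[\widehat{f|_z}(T)^2\bigr]=\Pr[\cS_f\cap U=T].
\]
So $\cS_f\cap U$ has the law of $\cS_{f|_z}$ for a uniform $z$.
This gives (ii).
Taking $U$ to be the set of variables left free by $\rho$ gives (iii).
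\end{proof}

We work with $\tau$ because of (i) and (ii).
They allow us to split the variables into classes and study one class at a time, with all other variables fixed.

\subsection{Our technical contribution}
The core of the paper is a recursion in which each occurrence of $\Phi$ on the right has either a smaller size or a smaller read parameter.
Let $c_1=24c_0+3$.

\begin{lemma}[Key lemma]\label{lem:key}
For all integers $\ell\ge2$, $L\ge\ell$ and $k\ge1$,
\[
\Phi(L,k)\le
2\ell^{\gamma}\,\Phi\Bigl(\frac{c_1L}{\ell},k\Bigr)+4\ell^5k
+\Phi\Bigl(\frac{L}{\ell},k\Bigr)
+4\ell^4\,\Phi\Bigl(L,\Bigl(1-\frac1{2\ell^2}\Bigr)k\Bigr).
\]
\end{lemma}

\subsection{Proof sketch of Theorem~\ref{thm:tail}}
Cut the formula into pieces with about $\ell$ leaves each, where $\ell$ is a large constant.
We divide the variables according to how their leaves lie in these pieces.

\begin{itemize}
\item A variable is \emph{scattered} if almost all of its leaves lie in distinct pieces.
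When only the scattered variables are free, almost every piece is read-once.
Theorem~\ref{thm:DZ} then shrinks the formula at the read-once rate.
Correlations between pieces do not affect the expected size.
This gives the first two terms of Lemma~\ref{lem:key}.

\item The other variables are \emph{clumped}.
We color them with $O(\ell^4)$ colors, so that two variables of one color rarely share a piece, and treat each color separately.
A piece with one free variable needs at most one leaf.
Hence a clumped variable loses a constant fraction of its leaves.
This gives the last term.

\item The coloring fails for a few \emph{exceptional} variables.
They have at most $L/\ell$ leaves in total, which gives the third term.
\end{itemize}

The step for clumped variables loses the large factor $4\ell^4$, but it multiplies $k$ by a constant less than $1$.
It can therefore occur only $O(\log k)$ times along any branch of the recursion, and its total cost is polynomial in $k$.

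\section{Estimation of $\Phi(L,k)$}
In this section we prove Lemma~\ref{lem:key}.

\subsection{Technical tools for formulas}
A \emph{piece} of a formula is either the subtree below a node, or such a subtree with the subtree below one proper descendant removed.
In the second case, the position of the removed subtree is the \emph{hole} of the piece.
The hole is not counted as a leaf.
A piece $P$ computes a function $g_P(x,y)$, where $y$ is the value placed in the hole and is ignored if there is no hole.
Negations occur only at the leaves, so $g_P(x,0)\le g_P(x,1)$.
A \emph{decomposition} is a family of node-disjoint pieces that contains every leaf.

\begin{lemma}\label{lem:decomposition}
Let $\ell\ge1$ be an integer.
Every formula of size at most $L$ has a decomposition into at most $\max\{1,3L/\ell\}$ pieces with at most $2\ell$ leaves each.
\end{lemma}
\begin{proof}
Call a node \emph{heavy} if it has more than $\ell$ leaves below it, and \emph{light} otherwise.
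If the root is light, take the whole formula as one piece.
Otherwise the heavy nodes form a tree containing the root.

Let $b$ be the number of heavy nodes with no heavy child.
Their subtrees are disjoint and have between $\ell+1$ and $2\ell$ leaves each, so $b\le L/\ell$.
Make each of these subtrees a piece.

There are $b-1$ heavy nodes with two heavy children.
The remaining heavy nodes have one light child each, and they form at most $2b-1$ maximal paths.
Walk down each path, collecting its nodes together with the subtrees of their light children.
Close the current piece when it has at least $\ell$ leaves or when the path ends.
Each such piece has fewer than $2\ell$ leaves, and at most one per path has fewer than $\ell$.

Altogether, at most $L/\ell$ pieces have $\ell$ or more leaves, and at most $2b-1$ pieces have fewer.
\end{proof}

Suppose that some variables are fixed, and that each piece is replaced by an equivalent one which uses its hole at most once.
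The replacements may contain constants.
We eliminate them by the rules $0\wedge g=0$, $1\wedge g=g$, $0\vee g=g$ and $1\vee g=1$.
The result is a formula for the restricted function, in which each variable has at most as many leaves as it has in all the replacements together.
We use two kinds of replacement.

\begin{lemma}\label{lem:replace}
Let $P$ be a piece, and let $\sigma$ fix some of the variables.
\begin{enumerate}[label=(\roman*)]
\item The function $g_P|_\sigma$ is computed by $P$ after every leaf whose variable is not relevant to $g_P|_\sigma$ has been replaced by a suitable constant.
\item If only one free variable occurs in $P$, then $g_P|_\sigma$ is computed by a piece with at most one leaf, which is a literal of that variable.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), substitute $\sigma$ and set the irrelevant free variables to $0$ inside $P$.

For (ii), let $x_i$ be the free variable.
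For each value of $x_i$, the piece computes a monotone function of $y$, which is $0$, $y$ or $1$.
Hence $g_P|_\sigma$ is one of $0$, $1$, $y$, $\lambda$, $\lambda\wedge y$ and $\lambda\vee y$, where $\lambda\in\{x_i,\neg x_i\}$.
\end{proof}

For the rest of this section, fix $\ell,L,k$ as in Lemma~\ref{lem:key}.
Fix a read-$k$ formula of size at most $L$ for a function $f$, and a decomposition given by Lemma~\ref{lem:decomposition}.
Since $L\ge\ell$, there are at most $3L/\ell$ pieces.

Let $r_i$ be the number of leaves of $x_i$, and let $s_i$ be the number of pieces in which $x_i$ occurs.
Then $s_i\le r_i\le k$ and $\sum_ir_i\le L$.
Call $x_i$ \emph{scattered} if
\[
s_i\ge(1-\ell^{-2})\,r_i,
\]
and \emph{clumped} otherwise.

\subsection{Scattered variables}
\begin{lemma}\label{lem:scattered}
The set $U$ of scattered variables satisfies
$\tau(f;U)\le2\ell^{\gamma}\,\Phi(c_1L/\ell,k)+4\ell^5k$.
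\end{lemma}
\begin{proof}
Fix an assignment $z$ to the variables outside $U$, and let $g=f|_z$.
By Lemma~\ref{lem:spectral}(ii), it suffices to bound $\tau(g)$.

Call a piece \emph{clean} if no variable of $U$ occurs in it twice.
Every piece that is not clean contributes at least $1$ to $\sum_{i\in U}(r_i-s_i)$.
This sum is at most $L/\ell^2$, so at most $L/\ell^2$ pieces are not clean.

Let $p=\ell^{-\gamma}$, and let $\rho\sim\cR_p$ act on $U$.
For a piece $P$, let $Z_P$ be the number of its leaves whose variable is relevant to $g_P|_{z\rho}$.
Put $Z=\sum_PZ_P$.
By Lemma~\ref{lem:replace}(i), the function $g|_\rho$ has a read-$k$ formula of size at most $Z$.

We first bound $\E[Z]$.
A variable is relevant to $g_P|_{z\rho}$ only if it is relevant for one of the two values of the hole.
If $P$ is clean, then $g_P(\cdot,0)|_z$ and $g_P(\cdot,1)|_z$ have read-once formulas of size at most $2\ell$.
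Theorem~\ref{thm:DZ} then gives
\[
\E[Z_P]\le2c_0\bigl(2\ell p^{\Gamma}+p(2\ell)^{\gamma}\bigr)\le8c_0 .
\]
Every other piece has $Z_P\le2\ell$.
Therefore
\[
\E[Z]\le\frac{3L}{\ell}\cdot8c_0+\frac{L}{\ell^2}\cdot2\ell=\frac{(c_1-1)L}{\ell}.
\]

Each $Z_P$ lies in $[0,2\ell]$ and depends only on the values of $\rho$ at the variables of $P$.
Changing $\rho$ at $x_i$ thus changes $Z$ by at most $2\ell r_i$.
Since $\sum_i(2\ell r_i)^2\le4\ell^2kL$, Lemma~\ref{lem:mcdiarmid} yields
\begin{equation}\label{eq:concentration}
\Pr\Bigl[Z>\frac{c_1L}{\ell}\Bigr]\le\exp\Bigl(-\frac{L}{2\ell^4k}\Bigr).
\end{equation}

Let $B=\Phi(c_1L/\ell,k)+2\ell^4k$.
If $Z\le c_1L/\ell$, then $\tau(g|_\rho)\le B$.
In all cases $|\cS_{g|_\rho}|\le L$.
Averaging over $\rho$ and using \eqref{eq:concentration}, we get
\[
\E\exp(|\cS_{g|_\rho}|/B)\le2+\exp\Bigl(\frac LB-\frac{L}{2\ell^4k}\Bigr)\le3 .
\]
By Lemma~\ref{lem:spectral}(iii) and Jensen's inequality conditioned on $\cS_g$, the left side is at least $\E\exp(p|\cS_g|/B)$.
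By the Cauchy--Schwarz inequality,
\[
\E\exp\bigl(p|\cS_g|/(2B)\bigr)\le\sqrt3<2 .
\]
Hence $\tau(g)\le2B/p=2\ell^{\gamma}B$, and the claim follows because $\gamma<1$.
\end{proof}

\subsection{Clumped variables}
\begin{lemma}\label{lem:clumped}
Let $M=4\ell^4$.
The clumped variables can be partitioned into sets $W_0,W_1,\dots,W_M$ such that
\[
\tau(f;W_0)\le\Phi\Bigl(\frac L\ell,k\Bigr)
\qquad\text{and}\qquad
\tau(f;W_c)\le\Phi\Bigl(L,\Bigl(1-\frac1{2\ell^2}\Bigr)k\Bigr)\quad(1\le c\le M).
\]
\end{lemma}
\begin{proof}
Give each clumped variable an independent uniform color from $\{1,\dots,M\}$.
Call a leaf of a clumped variable \emph{crowded} if its piece contains a different clumped variable of the same color.
A given leaf is crowded with probability at most $2\ell/M=1/(2\ell^3)$.
So we can fix a coloring with at most $L/(2\ell^3)$ crowded leaves.

Let $W_0$ consist of the clumped variables $x_i$ with more than $r_i/(2\ell^2)$ crowded leaves.
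Then
\[
\sum_{i\in W_0}r_i\le2\ell^2\cdot\frac{L}{2\ell^3}=\frac L\ell .
\]
Any assignment to the variables outside $W_0$ therefore leaves a read-$k$ formula of size at most $L/\ell$.
The first inequality follows from Lemma~\ref{lem:spectral}(ii).

For $c\ge1$, let $W_c$ consist of the clumped variables of color $c$ that are not in $W_0$.
Fix any assignment to the variables outside $W_c$.
Apply Lemma~\ref{lem:replace}(ii) to every piece in which exactly one variable of $W_c$ occurs.
If two or more variables of $W_c$ occur in a piece, then all their leaves in that piece are crowded, and we keep them.
In the resulting formula, the number of leaves of a variable $x_i\in W_c$ is at most
\[
s_i+\frac{r_i}{2\ell^2}\le\Bigl(1-\frac1{\ell^2}\Bigr)r_i+\frac{r_i}{2\ell^2}=\Bigl(1-\frac1{2\ell^2}\Bigr)r_i .
\]
So this formula has size at most $L$ and is read-$(1-\frac1{2\ell^2})k$.
The second inequality follows from Lemma~\ref{lem:spectral}(ii).
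\end{proof}

\subsection{Proof of Lemma~\ref{lem:key}}
The sets $U,W_0,W_1,\dots,W_M$ partition the variables.
By Lemma~\ref{lem:spectral}(i), $\tau(f)$ is at most the sum of the bounds in Lemmas~\ref{lem:scattered} and~\ref{lem:clumped}.
Taking the supremum over $f$ proves the lemma.\qed

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:tail}}
Both theorems follow from the solution of the recursion.

\begin{lemma}\label{lem:solution}
For every $\epsilon\in(0,1/2]$ there are constants $A,a\ge1$ such that $\Phi(L,k)\le Ak^aL^{\gamma+\epsilon}$ for all $L,k\ge0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Apply \eqref{eq:tau} and Lemma~\ref{lem:solution} with $C=\max\{A,a\}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:solution}}
Let $\beta=\gamma+\epsilon<1$, and set
\[
\ell=\bigl\lceil(9c_1)^{1/\epsilon}\bigr\rceil,\qquad a=2\ell^2\ln(12\ell^4),\qquad A=12\ell^5 .
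\]
It suffices to treat integers $L$ and $k$, and we use induction on $L+k$.
The claim is clear if $L=0$ or $k=0$.
If $k\ge1$ and $1\le L<\ell$, then \eqref{eq:trivial} gives $\Phi(L,k)\le2\ell\le A$.

Now let $k\ge1$ and $L\ge\ell$, and write $R=Ak^aL^{\beta}$.
Since $c_1<\ell$, the induction hypothesis applies to all three values of $\Phi$ on the right side of Lemma~\ref{lem:key}.
The first and third terms together are at most
\[
\bigl(2\ell^{\gamma}(c_1/\ell)^{\beta}+\ell^{-\beta}\bigr)R\le3c_1\ell^{-\epsilon}R\le R/3 .
\]
The second term is $4\ell^5k\le R/3$.
The last term is at most
\[
4\ell^4\Bigl(1-\frac1{2\ell^2}\Bigr)^aR\le4\ell^4e^{-a/(2\ell^2)}R=R/3 .
\]
Hence $\Phi(L,k)\le R$.\qed

\subsection{From Fourier tails to shrinkage}
The next lemma and its use follow Tal~\cite{Tal14}.

\begin{lemma}\label{lem:relevant}
If $\tau(g)\le1/(16p)$ and $\rho\sim\cR_p$, then the expected number of variables relevant to $g|_\rho$ is at most $4$.
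\end{lemma}
\begin{proof}
Let $B=1/(16p)$ and $d\ge1$.
We have $\binom md\le m^d/d!\le B^de^{m/B}$ for every integer $m\ge0$.
By Lemma~\ref{lem:spectral}(iii),
\[
\E_\rho\sum_{|S|=d}\widehat{g|_\rho}(S)^2\le p^d\,\E\binom{|\cS_g|}{d}\le2(pB)^d=2\cdot16^{-d}.
\]
If $g|_\rho$ has degree exactly $d$, then the sum on the left is at least $4^{-d}$, by Lemma~\ref{lem:degree}(i).
So this event has probability at most $2\cdot4^{-d}$.
By Lemma~\ref{lem:degree}(ii), the expected number of relevant variables is at most $\sum_{d\ge1}2\cdot4^{-d}\cdot d2^d=4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\epsilon'\in(0,1/2]$ such that $\beta=\gamma+\epsilon'$ satisfies $1/\beta\ge\Gamma-\epsilon$.
Let $A,a$ be the constants of Lemma~\ref{lem:solution} for $\epsilon'$, and put
\[
m=\tfrac12\,(16Ak^ap)^{-1/\beta}.
\]
We claim that
\begin{equation}\label{eq:shrink}
\E[\size(f|_\rho)]\le8k+\frac{48kL}{m}.
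\end{equation}
This is clear if $m<1$, since $\size(f|_\rho)\le L$.

Otherwise apply Lemma~\ref{lem:decomposition} with $\ell=\lfloor m\rfloor\ge m/2$.
There are at most $1+6L/m$ pieces.
For each piece $P$ and each $y\in\{0,1\}$, the function $g_P(\cdot,y)$ has a read-$k$ formula of size at most $2m$.
Hence
\[
\tau(g_P(\cdot,y))\le Ak^a(2m)^{\beta}=\frac1{16p}.
\]
By Lemma~\ref{lem:relevant}, the expected number of variables relevant to $g_P|_\rho$ is at most $8$.
Each of them has at most $k$ leaves in $P$.
Applying Lemma~\ref{lem:replace}(i) to every piece proves \eqref{eq:shrink}.

Finally, $48k/m=96k(16Ak^a)^{1/\beta}p^{1/\beta}\le Ck^Cp^{\Gamma-\epsilon}$ for a constant $C$ that depends only on $\epsilon$.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}
The case $j=0$ is Valiant's tree~\cite{Val84}, as used by Paterson and Zwick~\cite{PZ93}.
We include the calculation.
Let $\psi=(\sqrt5-1)/2$, so that $1-\psi^2=\psi$ and $2\psi=2^{\gamma}$.

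If a formula $g$ accepts a uniform input with probability $q$, and $x$ is a new variable, then $x\wedge g$ and $x\vee g$ accept with probabilities $q/2$ and $(1+q)/2$.
By induction, every odd multiple of $2^{-2h}$ in $(0,1)$ is the acceptance probability of a read-once formula of size $2h$.
Choose such a formula $g$ whose acceptance probability $q_0$ satisfies $|q_0-\psi|\le2^{-2h}$.
Then
\[
I(g)\ge1-\hat g(\emptyset)^2=4q_0(1-q_0)\ge1/2 .
\]

Place copies of $g$ on disjoint variables at the leaves of a complete binary tree of NAND gates of depth $h$.
Pushing the negations down gives a read-once formula of size $2h\,2^h$.
Let $f_0$ be its function.
A gate at height $t$ equals $1$ with probability $q_t$, where $q_{t+1}=1-q_t^2$.
Since $|q_{t+1}-\psi|\le2|q_t-\psi|$, we have $|q_t-\psi|\le2^{t-2h}$.

Flipping one input of a NAND gate changes its output exactly when the other input is $1$.
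The siblings along a path to the root depend on disjoint variables, so
\[
I(f_0)=I(g)\prod_{t=0}^{h-1}2q_t
\ge\frac12(2\psi)^h\Bigl(1-\frac1\psi\sum_{t=0}^{h-1}2^{t-2h}\Bigr)
\ge\frac{2^{\gamma h}}4 .
\]

Iterating $u\oplus v=(u\wedge\neg v)\vee(\neg u\wedge v)$ gives a read-$2^j$ formula of size $4^j$ for the parity of $2^j$ variables, and likewise for its negation.
Replace each variable of $f_0$ by the parity of $2^j$ new variables.
Each parity is unbiased and changes whenever one of its variables is flipped.
Hence the total influence is multiplied by $2^j$, and the size by $4^j$.\qed

\section{Proofs of the corollaries}
\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
Suppose that $k=L^{o(1)}$, and fix $\epsilon\in(0,1/2]$.
Considering $p\ge L^{-\gamma}$ and $p<L^{-\gamma}$ separately gives $p^{\Gamma-\epsilon}L\le L^{\epsilon}(p^{\Gamma}L+1)$.
By Theorem~\ref{thm:main},
\[
\E[\size(f|_\rho)]\le L^{\epsilon+o(1)}(p^{\Gamma}L+1).
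\]
As $\epsilon$ is arbitrary, the exponent is at least $\Gamma$.

For upper bounds on the exponent, Lemma~\ref{lem:spectral}(iii) gives
\begin{equation}\label{eq:influence}
\E[\size(f|_\rho)]\ge\E[I(f|_\rho)]=p\,I(f).
\end{equation}
Theorem~\ref{thm:lower} with $j=0$ provides read-once formulas of size at most $L$ with $I(f)\ge L^{\gamma-o(1)}$.
Taking $p=L^{-1/\alpha}$ in \eqref{eq:influence} excludes every exponent $\alpha>\Gamma$.

Now suppose that $k(L)\ge L^{\kappa}$ for some $\kappa\in(0,1/3]$ and infinitely many $L$.
For these $L$, take the largest $j$ with $2^j\le L^{\kappa}$, and then the largest $h$ with $2h\,2^h4^j\le L$.
Theorem~\ref{thm:lower} gives
\[
I(f)\ge L^{\gamma+(1-2\gamma)\kappa-o(1)} .
\]
At $p=L^{-\gamma}$ we have $p^{\Gamma}L+1=2$, while \eqref{eq:influence} is at least $L^{(1-2\gamma)\kappa-o(1)}$.
So the exponent $\Gamma$ fails.
\end{proof}

The next two proofs use the identity $\sum_{i\in U}\Inf_i(f)=\E_z[I(f|_z)]$, where $z$ is a uniform assignment to the variables outside $U$.
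Let $C$ be the constant of Theorem~\ref{thm:tail} for $\epsilon/2$.

\begin{proof}[Proof of Corollary~\ref{cor:general}]
Let $\delta=\epsilon/(2C)$, and let $J$ be the set of variables with more than $L^{\delta}$ leaves in a smallest formula for $f$.
Then $|J|\le L^{1-\delta}$.
Any assignment to $J$ leaves a read-$L^{\delta}$ formula, whose total influence is at most $CL^{\delta C}L^{\gamma+\epsilon/2}=CL^{\gamma+\epsilon}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:superlinear}]
Write $\size(f)=rn$.
Every variable is relevant, so $r\ge1$.
In a smallest formula, at least half of the variables have at most $2r$ leaves.
Fixing the others and applying Theorem~\ref{thm:tail} gives
\[
\tfrac12\,n^{\gamma+\epsilon}\le C(2r)^C(rn)^{\gamma+\epsilon/2}.
\]
Hence $r\ge n^{\epsilon/(4C+4)}$ for all large $n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:amplification}]
Choose $\epsilon'\in(0,1/2]$ with $1/(\gamma+\epsilon')\ge\Gamma-\epsilon$, and let $B$ be the bound of Theorem~\ref{thm:tail} for $\epsilon'$.
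For $q\in[\frac14,\frac34]$, let $I_q(f)$ be the total influence of $f$ under $q$-biased inputs.
Differentiating in one coordinate at a time gives $|A_f'(q)|\le I_q(f)$.

A $q$-biased input can be sampled in two steps.
First, a restriction $\sigma$ fixes each variable to its more likely value with probability $|2q-1|$.
Then the remaining variables are chosen uniformly.
Whether flipping $x_i$ changes $f$ depends only on the other variables, so
\[
(1-|2q-1|)\,I_q(f)=\E_\sigma[I(f|_\sigma)]\le B .
\]
Thus $|A_f'(q)|\le2B$, and therefore $1/3\le4\delta B$.
Solving this inequality for $L$ gives the claim.
\end{proof}

\section{Conclusion}
We have shown that De Morgan formulas keep the read-once shrinkage exponent $\Gamma$ exactly as long as each variable is read $L^{o(1)}$ times.
Two questions remain.
\begin{enumerate}
\item For monotone formulas, can the factor $k^C$ be removed from Theorem~\ref{thm:tail}?
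This would extend the influence bound predicted by the Paterson--Zwick conjecture to all monotone formulas.
The examples of Theorem~\ref{thm:lower} with $j\ge1$ are not monotone.
\item For general formulas, is $I(f)\le k^{1-2\gamma}L^{\gamma+o(1)}$?
This would match Theorem~\ref{thm:lower} for all $k\le\sqrt L$ and interpolate between the read-once bound and Khrapchenko's bound.
\end{enumerate}

\appendix
\section{Tools}

\begin{lemma}[Bounded differences~\cite{McD89}]\label{lem:mcdiarmid}
Let $Z$ be a function of finitely many independent random variables.
Suppose that changing the $i$-th variable changes $Z$ by at most $b_i$, and that $\sum_ib_i^2\le V$ with $V>0$.
Then $\Pr[Z\ge\E[Z]+t]\le\exp(-2t^2/V)$ for every $t>0$.
\end{lemma}

\begin{lemma}\label{lem:degree}
Let $g$ be a Boolean function of Fourier degree $d\ge1$.
\begin{enumerate}[label=(\roman*)]
\item Every coefficient $\hat g(S)$ is an integer multiple of $2^{-d}$ (see~\cite[Chapter~1]{OD14}).
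\item At most $d2^d$ variables are relevant to $g$ (Nisan and Szegedy~\cite{NS94}).
\end{enumerate}
\end{lemma}

\end{document}
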